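\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{mdef}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand*{\R}{\mathbb{R}}
\newcommand*{\ls}{\lesssim}
\newcommand*{\gs}{\gtrsim}
\newcommand*{\jbr}[1]{\langle #1 \rangle}
\newcommand*{\eps}{\varepsilon}
\newcommand*{\la}{\lambda}
\newcommand*{\La}{\Lambda}
\newcommand*{\al}{\alpha}
\newcommand*{\cD}{\mathcal{D}}
\newcommand*{\cL}{\mathcal{L}}
\newcommand*{\cE}{\mathcal{E}}
\newcommand*{\cP}{\mathcal{P}}
\newcommand*{\lo}{\mathrm{lo}}
\newcommand*{\hi}{\mathrm{hi}}
\newcommand*{\one}{\mathbf{1}}

\title[Sharp well-posedness for generalised KP II equations]
{The sharp range of well-posedness for generalised
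Kadomtsev-Petviashvili II equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $\al>\frac43$ we determine all $s$ for which the Cauchy problem for
$(u_t-|D_x|^\al u_x+(u^2)_x)_x+u_{yy}=0$ is locally well-posed in
$H^{s,0}(\R^2)$. The flow map exists and is analytic if
$s\geq\max(1-\frac34\al,-\frac38\al)$ and $(\al,s)\neq(\frac83,-1)$.
In all other cases smooth real solutions exhibit norm inflation.
In particular, the fifth order KP II equation is well-posed exactly for
$s\geq-\frac32$, and the KP II equation is ill-posed for every $s<-\frac12$.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the Cauchy problem
\begin{equation}\label{eq:kp}
 (u_t-|D_x|^\al u_x+(u^2)_x)_x+u_{yy}=0\quad\text{in }\R^3,\qquad u(0)=u_0 .
\end{equation}
It contains the Kadomtsev-Petviashvili II equation ($\al=2$) and the fifth
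order KP II equation ($\al=4$). The data belong to the spaces
$H^{s_1,s_2}(\R^2)$ with norm
$\|\jbr\xi^{s_1}\jbr\eta^{s_2}\widehat{u_0}\|_{L^2}$.
The equation is invariant under
\begin{equation}\label{eq:scal}
 u_\la(t,x,y)=\la^\al u(\la^{\al+1}t,\la x,\la^{1+\frac\al2}y),
\end{equation}
which multiplies the $\dot H^{s,0}$-norm of the data by $\la^{s+\mu}$, where
\[
 \mu:=\tfrac34\al-1 .
\]

For $\al=2$, well-posedness in $L^2$ goes back to Bourgain \cite{Bo}, and
the range $s_1>-\frac13$ to Takaoka and Tzvetkov \cite{TT} and Isaza and
Mej\'ia \cite{IM}. For $\al=4$, Isaza, L\'opez and Mej\'ia \cite{ILM}
reached $s_1>-\frac54$. (We recall an extension to $s_1=-\frac54$ by Li and
Shi, but have not been able to consult it.) Hadac \cite{Ha} proved local
well-posedness for
\begin{equation}\label{eq:hadac}
 \tfrac43<\al\leq6,\qquad
 s_1>\max(1-\tfrac34\al,\tfrac14-\tfrac38\al),\qquad s_2\geq0,
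\end{equation}
and the same condition on $s_1$ appears for $\al\geq4$ in the work of Yan,
Li and Zhang \cite{YLZ}. For $\al=2$ the critical space $H^{-\frac12,0}$ was
reached by Hadac, Herr and Koch \cite{HHK}. For recent progress on the long
time behaviour in this case see \cite{Ch}.

On the negative side, Linares, Pilod and Saut \cite{LPS} showed that Picard
iteration fails for $\al<\frac43$. For $\al=2$, Carles \cite{Ca} recently
proved norm inflation in $H^{s,0}$ for $s<-1$ and pointed out the gap
between this exponent and the scaling exponent $-\frac12$.

We call $s$ \emph{admissible} if
\[
 s\geq\max(1-\tfrac34\al,-\tfrac38\al)\qquad\text{and}\qquad
 (\al,s)\neq(\tfrac83,-1).
\]
The two entries of the maximum agree at $\al=\frac83$. Our main results say
that admissibility is sufficient and necessary for well-posedness in
$H^{s,0}$.

\begin{theorem}\label{th:wp}
Let $\al>\frac43$, let $s_1$ be admissible and let $s_2\geq0$. For every
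$\phi\in H^{s_1,s_2}$ there are a neighbourhood $B$ of $\phi$, a time $T>0$
and a Banach space $X_T\hookrightarrow C([-T,T];H^{s_1,s_2})$ such that
\eqref{eq:kp} has a unique solution $u\in X_T$ for each $u_0\in B$, and
$u$ depends analytically on $u_0$. If $s_1>1-\frac34\al$, then $B$ may be
any ball.
\end{theorem}

\begin{theorem}\label{th:ip}
Let $\al>\frac43$ and suppose that $s$ is not admissible. Then there are
real solutions $u_n\in C(\R;H^\infty(\R^2))$ of \eqref{eq:kp} and times
$t_n\to0+$ with
\[
 \|u_n(0)\|_{H^{s,0}}\to0,\qquad\|u_n(t_n)\|_{H^{s,0}}\to\infty .
\]
\end{theorem}

\begin{rem}
Solutions are understood as follows. Let $\zeta=(\xi,\eta)$,
$\omega(\zeta)=\xi|\xi|^\al-\eta^2/\xi$ and $U(t)=e^{it\omega(D)}$. For
$u,v\in C([-T,T];L^2)$ define
\[
 \widehat{\Gamma(u,v)}(t,\zeta)
 =i\xi\int_0^te^{i(t-t')\omega(\zeta)}\widehat{uv}(t',\zeta)\,dt' .
\]
Let $\Pi_n$ be the Fourier projection onto $|\xi|\leq n$. We call
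$u\in C([-T,T];H^{s_1,s_2})$ a solution if, for each $t$,
\[
 u(t)=U(t)u_0-\lim_{n\to\infty}\Gamma(\Pi_nu,\Pi_nu)(t),
\]
where $n$ is real and the Fourier transforms converge in
$L^2_{\mathrm{loc}}$. This notion is invariant under scaling and time
translation. For $u\in C([-T,T];L^2)$ it is Duhamel's formula.
\end{rem}

\begin{rem}
Theorem~\ref{th:wp} lowers the exponent in \eqref{eq:hadac} for every
$\al>2$, by $\frac14$ as soon as $\al\geq\frac83$, and has no upper bound on
$\al$. It includes the scaling critical space for $\frac43<\al<\frac83$,
where the case $\al=2$ is due to \cite{HHK}. For $\al=2$,
Theorem~\ref{th:ip} closes the gap left in \cite{Ca}. We make no claim of
optimality for $s_2>0$.
\end{rem}

The remaining assumption $\al>\frac43$ cannot be dropped from
Theorem~\ref{th:wp}. For $\al<\frac43$ this is the result of \cite{LPS}. The
following statement includes the endpoint.

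\begin{prop}\label{pr:end}
Let $0<\al\leq\frac43$, $s_1,s_2\in\R$ and $T>0$. The map
$(\phi,\psi)\mapsto\Gamma(U\phi,U\psi)$ is unbounded from
$H^{s_1,s_2}\times H^{s_1,s_2}$ to $C([0,T];H^{s_1,s_2})$.
\end{prop}

Conservation of the $L^2$-norm gives a global result.

\begin{theorem}\label{th:gl}
Let $\al>\frac43$ and $s_1,s_2\geq0$. For real $u_0\in H^{s_1,s_2}$ the
solution extends to an element of $C(\R;H^{s_1,s_2})$.
\end{theorem}

The proof of Theorem~\ref{th:wp} uses the bilinear estimate and the
resonance bound of \cite{Ha} and, as in \cite{HHK}, functions of bounded
quadratic variation. We use the variation norm only at low modulation, and
give large modulations a different weight. Such changes of weight were used
by Bejenaru and Tao \cite{BT}, in \cite{Ha}, and by Kato \cite{Ka} for the
Kawahara equation. For $\al\leq\frac83$ and $s<-\mu$ we reduce
Theorem~\ref{th:ip} to a one-dimensional equation. The other cases follow
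from geometric optics, in the spirit of \cite{Ca}.

The following notation is used throughout.
\begin{itemize}
\item $\jbr\xi=\max(1,|\xi|)$, $b_\pm=\max(\pm b,0)$ and
 $\hat f(\zeta)=\int e^{-i(x\xi+y\eta)}f\,dx\,dy$.
\item $M,N,N_j$ belong to $2^{\mathbb Z}$, $P_N$ is the Fourier projection
 onto $N\leq|\xi|<2N$, and $u_N=P_Nu$.
\item The \emph{modulation} of $u$ is the Fourier variable $\tau$ dual to
 $t$ in $\tilde u(t):=U(-t)u(t)$. Fix an even
 $\varphi\in C_0^\infty((-2,2))$ with $\varphi=1$ on $[-1,1]$. The operators
 $Q_{\leq L}$ and $\cD^\gamma$ act on $\tilde u$ as the multipliers
 $\varphi(\tau/L)$ and $|\tau|^\gamma$. We put $Q_{>L}=1-Q_{\leq L}$ and
 $Q_L=Q_{\leq L}-Q_{\leq L/2}$.
\item $L^qL^r=L^q_tL^r_{xy}$. Norms and integrals of functions of $(t,x,y)$
 are taken over $\R^3$ unless stated otherwise.
\item $\eps>0$ is small in terms of the fixed exponents, and constants in
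 $\ls$ may depend on it.
\end{itemize}

\section{The solution space}

Fix $\sigma$ such that, with $\kappa:=\min(\sigma,1)$,
\begin{equation}\label{eq:sigma}
 \sigma>0,\qquad\sigma\neq1,\qquad2\sigma-\kappa\leq\mu .
\end{equation}
If $s_1$ is admissible, we can do this with $-\sigma\leq s_1$: take
$\sigma=\min(\mu,\frac38\al)$ if $\al\neq\frac83$, and $\sigma$ slightly
below $1$ if $\al=\frac83$. Set
\[
 \delta=\frac{\sigma-\kappa}2,\qquad b=\frac{\kappa-\frac12}\al,\qquad
 \La_N=\jbr N^{\al+1},\qquad z_N=\jbr N^\delta N^{\frac12-b}.
\]
From \eqref{eq:sigma} and $(\al+1)b=\kappa-\frac12+b$ we obtain
\begin{equation}\label{eq:par}
 \sigma+\delta\leq\mu,\qquad-\tfrac38<b<\tfrac3{16},\qquad
 \theta:=\tfrac12\big(\sigma-(\al+1)b_+\big)>0,
\end{equation}
and, for $N\geq1$ and $M\leq2N$,
\begin{equation}\label{eq:z}
 z_M\La_M^b\leq\jbr M^{\sigma-\delta},\qquad
 z_MN^{(\al+1)b}\ls N^\sigma(M/N)^{\frac12-b}.
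\end{equation}

For $u:\R\to L^2(\R^2)$ let
\[
 [u]^2=\sup_{t_0<\dots<t_m}\sum_k\|\tilde u(t_k)-\tilde u(t_{k-1})\|_{L^2}^2,
 \qquad\|u\|_V=\|u\|_{L^\infty L^2}+[u].
\]
We need three standard facts, compare \cite{HHK}.

\begin{lemma}\label{le:V}
The operators $Q_{\leq L}$ are uniformly bounded for $[\,\cdot\,]$ and
$\|\cdot\|_V$. We have $\|Q_{>L}u\|_{L^2}\ls L^{-\frac12}[u]$. If $u$ has
modulation $|\tau|\leq L$, then $\|u\|_V\ls L^{\frac12}\|u\|_{L^2}$.
\end{lemma}
\begin{proof}
$Q_{\leq L}$ is a convolution with a Schwartz kernel of integral one at
scale $1/L$. This gives the first claim, and also the second because
$\|\tilde u(\cdot+h)-\tilde u\|_{L^2}^2\leq|h|[u]^2$. For the third, the
squared increment of $\tilde u$ over any interval $I$ is
$\ls\int_I(L\|\tilde u\|^2+L^{-1}\|\tilde u'\|^2)dt$, and the same integral
over $\R$ controls $\sup\|\tilde u\|^2$.
\end{proof}

\begin{mdef}
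Write $u_N^\lo=Q_{\leq\La_N}u_N$ and $u_N^\hi=Q_{>\La_N}u_N$, and let
\[
 \|u\|_{X_N}=\jbr N^{-\sigma}\|u_N\|_{L^\infty L^2}
 +\jbr N^{\delta-\sigma}[u_N^\lo]
 +z_N^{-1}\|\cD^{\frac12-b}u_N^\hi\|_{L^2}.
\]
The Banach space $X$ consists of all $u\in C_b(\R;H^{-\sigma,0})$ for which
each $\tilde u_N$ is uniformly continuous and
$\|u\|_X^2:=\sum_N\|u\|_{X_N}^2$ is finite. The subspace $X_{\mathrm{fin}}$
consists of those $u\in X$ which have bounded modulation and only finitely
many $u_N\neq0$.
\end{mdef}

Truncating first in $N$ and then in modulation shows that $X_{\mathrm{fin}}$
is dense. Bounded spatial Fourier multipliers act boundedly on $X$, time
translations act isometrically, and
$\|U\phi\|_X\sim\|\phi\|_{H^{-\sigma,0}}$.

\begin{lemma}\label{le:mod}
Let $N\geq1$, $M\leq2N$, $R\geq1$ and $L=RN^{\al+1}\geq2\La_M$. If
$\|u\|_{X_M}\leq1$, then
\begin{align}
 \|Q_{\leq L}u_M\|_V&\ls N^\sigma(\jbr M/N)^\theta R^{b_++\eps},
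 \label{eq:u1}\\
 \|Q_{>L}u_M\|_{L^2}&\ls L^{-\frac12}N^\sigma(M/N)^{\frac14}R^b,
 \label{eq:u2}\\
 [Q_{\leq L}u_M]&\ls N^{\sigma-\delta}\qquad\text{if }M\sim N,\ R\sim1 .
 \label{eq:u3}
\end{align}
\end{lemma}
\begin{proof}
Lemma~\ref{le:V} gives $\|Q_{L'}u_M^\hi\|_V\ls z_ML'^b$. Sum over dyadic
$\La_M\ls L'\ls L$ and use \eqref{eq:z}. This yields \eqref{eq:u3} and
$\|Q_{\leq L}u_M\|_V\ls\jbr M^\sigma(L/\La_M)^{b_++\eps}$, hence
\eqref{eq:u1}. Since $Q_{>L}u_M^\lo=0$, the left side of \eqref{eq:u2} is
$\ls z_ML^{b-\frac12}$, and \eqref{eq:z} applies again.
\end{proof}

\begin{lemma}\label{le:scal}
If $u\in X$ and $\la\leq1$ is dyadic, then $\|u_\la\|_X\ls\|u\|_X$. Moreover
$\|u_\la\|_X\to0$ as $\la\to0$.
\end{lemma}
\begin{proof}
Let $N=1/\la\geq2$. Scaling multiplies $\|\cdot\|_{L^\infty L^2}$ and
$[\,\cdot\,]$ by $N^{-\mu}$, and $\|\cD^{\frac12-b}\cdot\|_{L^2}$ by
$N^{(\al+1)b-\mu}$. For $M\geq N$ this gives
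$\|u_\la\|_{X_{\la M}}\leq N^{\sigma-\mu}\|u\|_{X_M}$. For $M<N$ the
threshold $\La_{\la M}=1$ corresponds to the modulation $N^{\al+1}$ of $u$,
and $z_{\la M}=(M/N)^{\frac12-b}$. So \eqref{eq:u1} and \eqref{eq:z} give the
same bound up to a constant. As $\sigma\leq\mu$, the first claim follows.
If $u\in X_{\mathrm{fin}}$ and $\la$ is small, then $u_\la$ has no high
modulation part and $\|u_\la\|_X=O(\la^\mu)$. Density gives the second claim.
\end{proof}

\section{Linear and bilinear Strichartz estimates}

For $\zeta=\zeta_1+\zeta_2$ and
$r=\xi|\xi|^\al-\xi_1|\xi_1|^\al-\xi_2|\xi_2|^\al$ one has
\begin{equation}\label{eq:res}
 \Omega:=\omega(\zeta)-\omega(\zeta_1)-\omega(\zeta_2)
 =r+\frac{(\xi\eta_1-\eta\xi_1)^2}{\xi\xi_1\xi_2}.
\end{equation}
Both terms have the sign of $\xi\xi_1\xi_2$. By \cite[Lemma~3.4]{Ha}, for
all $\al>0$,
\begin{equation}\label{eq:res2}
 |\Omega|\geq|r|\geq\al2^{-\al}|\xi_{\min}||\xi_{\max}|^\al,\qquad
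 |r|\ls|\xi_{\min}||\xi_{\max}|^\al,
\end{equation}
where $|\xi_{\min}|$ and $|\xi_{\max}|$ are the least and the greatest of
$|\xi|,|\xi_1|,|\xi_2|$.

The next estimates are known, see \cite{Sa} and \cite[Section~3]{Ha}. We
include the proof because we need all $\al>\frac43$.

\begin{prop}\label{pr:str}
Let $\phi=P_M\phi$ and $\psi=P_N\psi$ have unit $L^2$-norm, and let
$M\leq N$. Then
\[
 \|U\psi\|_{L^4L^\infty}\ls N^{\frac34},\qquad
 \|U\psi\|_{L^4}\ls N^{\frac14-\frac\al8},\qquad
 \|U\phi\,U\psi\|_{L^2}\ls M^{\frac12}N^{-\frac\al4}.
\]
\end{prop}
\begin{proof}
After integration in $\eta$, the kernel of $U(t)P_N$ is a sum of two terms
\[
 c_\pm|t|^{-\frac12}\int_{N\leq\pm\xi<2N}|\xi|^{\frac12}
 e^{i\xi(x+y^2/4t)+it\xi|\xi|^\al}d\xi .
\]
It is $O(|t|^{-\frac12}N^{\frac32})$, and it is $O(|t|^{-1}N^{1-\frac\al2})$
by van der Corput's lemma. The $TT^*$ argument gives the first two bounds.
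The second implies the third if $M>N/8$.

Let $M\leq N/8$. By the Cauchy-Schwarz inequality, the square of the third
norm is bounded by a multiple of
$\sup_{\zeta,\tau}\int\delta_0(\tau-\Omega)\,d\zeta_1$, the integral being
taken over the supports. By \eqref{eq:res}, integration in $\eta_1$ leaves
at most $CM^{\frac12}\int_{|\xi_1|\sim M}|\tau-r|^{-\frac12}d\xi_1$. This is
$\ls MN^{-\frac\al2}$ since $|\partial_{\xi_1}r|\sim N^\al$.
\end{proof}

\begin{cor}
For continuous $u,v:\R\to L^2$ and $M\ls N$,
\begin{align}
 \|v_N\|_{L^4L^\infty}&\ls N^{\frac34}\|v_N\|_V,\label{eq:lin}\\
 \|u_Mv_N\|_{L^2}&\ls M^{\frac12}N^{-\frac\al4}(N/M)^\eps
 \|u_M\|_V\|v_N\|_V.\label{eq:bil}
\end{align}
\end{cor}
\begin{proof}
We use the decomposition from \cite{KT,HHK}. Normalise the $V$-norms.
Stopping whenever $\tilde v_N$ has moved by $2^{-j}$ gives a step function
with at most $4^j+1$ steps which is uniformly $2^{-j}$-close to
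$\tilde v_N$. Taking differences, we write $v_N=\sum_{j\geq0}v^j$, where
$\tilde v^j$ has $O(4^j)$ steps of size $O(2^{-j})$. These sizes have
$\ell^2$-norm $O(1)$ and $\ell^4$-norm $O(2^{-j/2})$, which proves
\eqref{eq:lin}. Decompose $u_M$ likewise. The last two bounds of
Proposition~\ref{pr:str} give
\[
 \|u^iv^j\|_{L^2}\ls M^{\frac12}N^{-\frac\al4}
 \min\big(1,(N/M)^{\frac14+\frac\al8}2^{-\frac{i+j}2}\big).
\]
Summation proves \eqref{eq:bil}.
\end{proof}

\section{The main bilinear estimate}

\begin{theorem}\label{th:bil}
Assume \eqref{eq:sigma}. There is a bounded bilinear map
$\widetilde\Gamma:X\times X\to X$ with the following properties.
\begin{enumerate}
\item[(i)] If $u=\Pi_nu$ and $v=\Pi_nv$ for some $n$, then
 $\widetilde\Gamma(u,v)=\Gamma(u,v)$ for $|t|\leq1$.
\item[(ii)] If $\hat u$ and $\hat v$ vanish for $|\xi|>J$, then the Fourier
 transform of $\widetilde\Gamma(u,v)$ vanishes for $|\xi|>2J$. The same holds
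 with $\eta$ in place of $\xi$.
\end{enumerate}
\end{theorem}

\begin{rem}
The exponent $\frac14-\frac38\al$ in \eqref{eq:hadac} comes from two waves
of frequency $N$ which produce frequency $1$ and modulation $N^\al$. For
$b>0$ our norm asks less of this output than a variation norm does. Its
$L^\infty L^2$-norm must then be estimated separately, and this is where the
exponent $-\frac38\al$ appears, see \eqref{eq:trace}.
\end{rem}

Let $u,v\in X_{\mathrm{fin}}$, so that $uv\in L^2$ by \eqref{eq:bil}. We
expand $uv=\sum P_{N_3}(u_{N_1}v_{N_2})$ and put $N=\max(N_1,N_2)$. Then
$N_3\leq2N$. We describe the terms with $N_1\leq N_2=N$; the others are
treated symmetrically. Let $c_\al=\al2^{-\al-3}$ and fix $N_0\geq8$ with
$c_\al N_0^\al\geq2$. The terms with $N\leq N_0$ add up to a function $F_0$.
For $N>N_0$ we distinguish two regions and define $M$ in each:
\begin{align*}
 \Xi_1&:\quad N_3\geq N/N_0,\quad M:=N_1;\\
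 \Xi_2&:\quad N_3<N/N_0,\quad M:=N_3\quad(\text{here }N_1\geq N/2).
\end{align*}
We also set
\[
 \La=2(2N)^{\al+1},\qquad f^\flat=Q_{\leq\La}f,\qquad
 L_*=c_\al\min(N_1,N_3)N^\al\sim MN^\al .
\]
Only $F_0$ and the interactions with $L_*<2$ need a cut-off in time. Define
\begin{equation}\label{eq:F}
 F=uv-\one_{|t|>1}\Big(F_0+\sum_{N>N_0,\ L_*<2}
 Q_{\leq\La}P_{N_3}(u_{N_1}^\flat v_{N_2}^\flat)\Big)\in L^2
\end{equation}
and
\[
 \widetilde\Gamma(u,v)(t)=\int_0^tU(t-t')\partial_xF(t')\,dt' .
\]

We estimate this by duality. Put
\[
 n_M=\frac M{z_M\La_M^b}=
 \begin{cases}M^{1+\delta-\sigma},&M\geq1,\\ M^{\frac12+b},&M\leq1,\end{cases}
\]
so that $n_M\geq M\jbr M^{\delta-\sigma}$. A \emph{test function} is a
function $\psi_M=P_M\psi_M\in L^2$ of one of the following types.
\begin{enumerate}
\item $\psi_M=n_M\one_I(t)U(t)\phi$, with $I$ a bounded interval and
 $\|\phi\|_{L^2}\leq1$.
\item $\psi_M=n_MQ_{\leq\La_M}\sum_k\one_{I_k}(t)U(t)\phi_k$, with finitely
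 many disjoint bounded intervals and $\sum_k\|\phi_k\|_{L^2}^2\leq1$.
\item $\psi_M$ has modulation $|\tau|\geq\La_M$, and
 $\|\cD^{\frac12+b}\psi_M\|_{L^2}\leq M/z_M$.
\end{enumerate}
The time derivative of $U(-t)\widetilde\Gamma(u,v)$ is $U(-t)\partial_xF$.
Hence the $j$-th term of $\|\widetilde\Gamma(u,v)\|_{X_M}$ is bounded by a
multiple of the supremum of $|\int F\psi_M|$ over type $j$. It therefore
suffices to prove
\begin{equation}\label{eq:dual}
 \Big|\sum_{N_3}d_{N_3}\int F\psi_{N_3}\Big|\ls\|u\|_X\|v\|_X
\end{equation}
for test functions of a common type and finitely supported $d$ with
$\|d\|_{\ell^2}\leq1$.

Let $n_{M,N}=n_M(N/\jbr M)^{(\al+1)b_-}$. For $M\leq2N$ and $L=R\La$,
$R\geq1$, every test function satisfies
\begin{gather}
 \|Q_{\leq L}\psi_M\|_V\ls n_{M,N}(N/M)^\eps R^{b_-+\eps},\qquad
 \|Q_{>L}\psi_M\|_{L^2}\ls n_{M,N}L^{-\frac12}R^{b_-},\label{eq:t1}\\
 \|\psi_M\|_{L^{8/3}([-1,1];L^2)}\ls n_M.\label{eq:t2}
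\end{gather}
For types 1 and 2 this follows from $\|\psi_M\|_V\ls n_M$. For type 3, sum
the bounds $\|Q_{L'}\psi_M\|_{L^2}\ls n_ML'^{-\frac12}(L'/\La_M)^{-b}$, using
Lemma~\ref{le:V} for \eqref{eq:t1}, and Bernstein's inequality in $t$ and
$b>-\frac38$ for \eqref{eq:t2}.

By \eqref{eq:F}, $\int F\psi_{N_3}$ is the sum of
$\int_{|t|\leq1}F_0\psi_{N_3}$ and of the terms $I^\hi+I^\lo$ with $N>N_0$,
where
\begin{align*}
 I^\hi&=\int\big(u_{N_1}v_N\psi_{N_3}
   -u_{N_1}^\flat v_N^\flat\psi_{N_3}^\flat\big),\\
 I^\lo&=\begin{cases}
  \int u_{N_1}^\flat v_N^\flat\psi_{N_3}^\flat,&L_*\geq2,\\
  \int_{|t|\leq1}Q_{\leq\La}(u_{N_1}^\flat v_N^\flat)\,\psi_{N_3},&L_*<2.
 \end{cases}
\end{align*}
In the lemmas below we normalise $\|u\|_X,\|v\|_{X_N}\leq1$ in $\Xi_1$, and
$\|u\|_{X_{N_1}},\|v\|_{X_N}\leq1$ in $\Xi_2$. Sums run over $M$, with the
other two frequencies fixed.

The factor $a:=N^{2\sigma-\frac34\al}\leq N^{\kappa-1}$ occurs in all the
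estimates. In $\Xi_1$ we have
\begin{equation}\label{eq:s1}
 a\,n_{N_3}\sim N^{\sigma+\delta-\mu}\leq1,
\end{equation}
and for $\Xi_2$ we shall use
\begin{equation}\label{eq:s2}
 a\sum_{M\leq N}n_{M,N}\big(1+N^{-\delta}(N/M)^{2\eps}\big)\ls1 .
\end{equation}
If $\sigma<1$, then \eqref{eq:s2} holds because $1-\sigma>(\al+1)b_-$. If
$\sigma>1$, it holds because $a\leq1$, $b_-=0$, $\delta>0$ and
$n_M=M^{-\delta}$ for $M\geq1$. For $\sigma=\mu=1$ it would fail.

\begin{lemma}\label{le:0}
$\sum_{N_3}\big|\int_{|t|\leq1}F_0\psi_{N_3}\big|\ls\|u\|_X\|v\|_X$.
\end{lemma}
\begin{proof}
We may assume that $u$ and $v$ have unit norm and only blocks of frequency
at most $N_0$, so that $F_0=uv$. Take $N=N_0$ and $L=R\La$. By
Lemma~\ref{le:mod}, \eqref{eq:lin} and Bernstein's inequality in $t$,
\[
 \|Q_{\leq L}u\|_{L^4L^\infty}\ls R^{b_++\eps},\qquad
 \|Q_{2L}u\|_{L^{8/3}L^2}\ls R^{b-\frac38},\qquad
 \|u^\flat\|_{L^\infty L^2}\ls1,
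\]
and likewise for $v$. Since $b+b_+<\frac38$, the expansion
\[
 uv=u^\flat v^\flat+\sum_{R=1,2,4,\dots}
 \big(Q_{2L}u\,Q_{\leq2L}v+Q_{\leq L}u\,Q_{2L}v\big)
\]
shows that $\|F_0\|_{L^{8/5}([-1,1];L^2)}\ls1$. Now use \eqref{eq:t2} and
$\sum_{N_3\leq2N_0}n_{N_3}\ls1$.
\end{proof}

\begin{lemma}\label{le:hi}
In both regions $\sum_M|I^\hi|\ls1$.
\end{lemma}
\begin{proof}
By telescoping, $I^\hi$ is a sum over $L=R\La$, $R=2,4,\dots$, of three
integrals. In each of them one factor carries $Q_L$, and the other two carry
$Q_{\leq L}$ or $Q_{\leq L/2}$. We put the first factor in $L^2$, apply
\eqref{eq:bil} to the other two, and use \eqref{eq:u1}, \eqref{eq:u2} and
\eqref{eq:t1}. By \eqref{eq:par}, the resulting exponent of $R$ is at most
\[
 -\tfrac12+2b_++b_-+2\eps\leq-\tfrac18 .
\]
The powers of $N$ combine to
$\La^{-\frac12}N^{\frac12-\frac\al4}N^{2\sigma}\sim a$.

In $\Xi_1$ we also gain $(M/N)^{\frac14}$: from \eqref{eq:u2} if $Q_L$ falls
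on $u_M$, and from \eqref{eq:bil} otherwise. Each integral is thus
$\ls a\,n_{N_3}(M/N)^{\frac14}R^{-\frac18}$.

In $\Xi_2$ each integral is $\ls a\,n_{M,N}R^{-\frac18}$. Indeed, no factor
$(N/M)^\eps$ arises if $Q_L$ falls on $\psi_M$, and otherwise these factors
are absorbed by the gain $(M/N)^{\frac12}$ in \eqref{eq:bil}. We conclude by
\eqref{eq:s1} and \eqref{eq:s2}.
\end{proof}

Suppose that $L_*\geq2$. Among the three factors of $I^\lo$, let $f$ be the
one whose frequency was named $M$, and let $g,h$ be the others. Then
\begin{equation}\label{eq:split}
\begin{split}
 I^\lo&=\int Q_{>L_*}f\cdot gh+\int Q_{\leq L_*}f\cdot Q_{>L_*}g\cdot h
 +\int Q_{\leq L_*}f\cdot Q_{\leq L_*}g\cdot Q_{>L_*}h\\
 &=:I_1+I_2+I_3 .
\end{split}
\end{equation}
The omitted term has three modulations of size at most $2L_*$, and it
vanishes because $|\Omega|\geq8L_*$ by \eqref{eq:res2}. (To apply
Plancherel's theorem, multiply the factors by $\chi(t/n)$ with
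$\hat\chi\in C_0^\infty$, $\chi(0)=1$, and let $n\to\infty$.)

\begin{lemma}\label{le:1}
In $\Xi_1$ we have $\big|\sum_MI^\lo\big|\ls1$.
\end{lemma}
\begin{proof}
If $L_*<2$, then $M\ls N^{-\al}$. By \eqref{eq:bil}, \eqref{eq:u1} and
\eqref{eq:t2} these terms contribute at most
\[
 Cn_{N_3}\sum_{M\ls N^{-\al}}M^{\frac12}N^{-\frac\al4}(N/M)^\eps
 N^{2\sigma-\theta}\ls a\,n_{N_3}N^{(\al+1)\eps-\theta}\ls1 .
\]

Now let $L_*\geq2$, so that $f=u_M^\flat$. We claim that
\begin{equation}\label{eq:f}
 \|Q_{>L_*}u_M\|_{L^2}\ls N^{\sigma-\frac{\al+1}2}\|u\|_{X_M}.
\end{equation}
For $u_M^\hi$ this follows from
$z_ML_*^{b-\frac12}\sim\jbr M^\delta N^{\kappa-\frac{\al+1}2}$. The function
$Q_{>L_*}u_M^\lo$ vanishes unless $L_*<2\La_M$. In that case $M\sim N$, and
Lemma~\ref{le:V} gives \eqref{eq:f}.

The functions $Q_{>L_*}u_M^\flat$ are orthogonal. The product
$gh=v_N^\flat\psi_{N_3}^\flat$ does not depend on $M$, and its $L^2$-norm is
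$\ls N^{\frac12-\frac\al4+\sigma}n_{N_3}$. Hence
$|\sum_MI_1|\ls a\,n_{N_3}\ls1$.

Finally, Lemma~\ref{le:V}, \eqref{eq:bil}, \eqref{eq:u1} and \eqref{eq:t1}
give
\[
 |I_2|+|I_3|\ls L_*^{-\frac12}M^{\frac12}N^{-\frac\al4}N^{2\sigma}n_{N_3}
 \Big(\frac NM\Big)^\eps\Big(\frac{\jbr M}N\Big)^\theta
 \ls\Big(\frac NM\Big)^\eps\Big(\frac{\jbr M}N\Big)^\theta .
\]
The sum of this over $N^{-\al}\ls M\leq N$ is bounded.
\end{proof}

\begin{lemma}\label{le:2}
In $\Xi_2$ we have $\big|\sum_Md_MI^\lo\big|\ls1$.
\end{lemma}
\begin{proof}
Here $g=u_{N_1}^\flat$ and $h=v_N^\flat$ do not depend on $M$, and
\begin{equation}\label{eq:gh}
 \|gh\|_{L^2}\ls N^{\frac12-\frac\al4+2\sigma}\leq N^{\al(\frac12+b)}.
\end{equation}
Together with \eqref{eq:t2} and
$\sum_{M\ls N^{-\al}}n_M\ls N^{-\al(\frac12+b)}$, this bounds the terms with
$L_*<2$.

Let $L_*\geq2$. By \eqref{eq:u3}, the functions $Q_{>L_*}g$ and $Q_{>L_*}h$
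have $L^2$-norm $\ls L_*^{-\frac12}N^{\sigma-\delta}$. So \eqref{eq:bil} and
\eqref{eq:t1} give
\[
 |I_2|+|I_3|\ls a\,n_{M,N}N^{-\delta}(N/M)^{2\eps},
\]
and \eqref{eq:s2} applies. For $I_1$ we treat the three types separately.

\emph{Type 1.} We have $Q_{>L_*}\psi_M^\flat=n_Mm(t)U(t)\phi$ with a scalar
function $m$, and $\|m\|_{L^2(\R)}\ls L_*^{-\frac12}$ because
$|\widehat{\one_I}(\tau)|\leq2/|\tau|$. By \eqref{eq:u3}, $h$ is the sum of
the free wave $U(t)h(0)$ and a function of $V$-norm $O(N^{\sigma-\delta})$.
We apply Proposition~\ref{pr:str} to the first part and \eqref{eq:bil} to
the second, and obtain
\begin{equation}\label{eq:trace}
 |I_1|\leq n_M\|m\|_{L^2(\R)}\|g\|_{L^\infty L^2}\|h\,U\phi\|_{L^2}
 \ls a\,n_M\big(1+N^{-\delta}(N/M)^\eps\big).
\end{equation}
Again \eqref{eq:s2} applies.

\emph{Type 2.} The choice of $N_0$ gives $L_*\geq2\La_M$, so $I_1=0$.

\emph{Type 3.} The functions $Q_{>L_*}\psi_M^\flat$ are orthogonal and have
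$L^2$-norm $\ls(M/L_*)^{\frac12+b}\sim N^{-\al(\frac12+b)}$. Thus
\eqref{eq:gh} gives $|\sum_Md_MI_1|\ls\|d\|_{\ell^2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:bil}]
Lemma~\ref{le:0} bounds the contribution of $F_0$ to \eqref{eq:dual}. By
Lemmas~\ref{le:hi}--\ref{le:2}, the regions $\Xi_1$ and $\Xi_2$ contribute
at most a multiple of
\[
 \|u\|_X\sum_{N_3\sim N}|d_{N_3}|\,\|v\|_{X_N}
 +\sum_{N_1\sim N}\|u\|_{X_{N_1}}\|v\|_{X_N}\ls\|u\|_X\|v\|_X .
\]
This proves \eqref{eq:dual}. The uniform continuity required in the
definition of $X$ follows from $F\in L^2$. So $\widetilde\Gamma$ extends
from $X_{\mathrm{fin}}$ to $X$. Properties (i) and (ii) hold on
$X_{\mathrm{fin}}$ by \eqref{eq:F} and pass to the limit. For (i), note that
convergence in $\Pi_nX$ implies convergence in $C_b(\R;L^2)$.
\end{proof}

\section{Proof of Theorems~\ref{th:wp} and \ref{th:gl}}

We first add regularity. Let $\Delta_1$ project onto $|\xi|<1$, and let
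$\Delta_J$ project onto $J/2\leq|\xi|<J$ for $J=2,4,\dots$. For $E=X$ and
$r>0$ put $\|u\|_{E^r}^2=\sum_JJ^{2r}\|\Delta_Ju\|_E^2$, and let $E^0=E$.
With $S_J=\sum_{J'>J/8}\Delta_{J'}$, Theorem~\ref{th:bil}(ii) gives
\[
 \|\Delta_J\widetilde\Gamma(u,v)\|_E
 \ls\|S_Ju\|_E\|v\|_E+\|u\|_E\|S_Jv\|_E .
\]
By Young's inequality for sequences,
\begin{equation}\label{eq:tame}
 \|\widetilde\Gamma(u,v)\|_{E^r}\ls\|u\|_{E^r}\|v\|_E+\|u\|_E\|v\|_{E^r}.
\end{equation}
Let $Y_1=X^{s_1+\sigma}$. Repeat the construction in the variable $\eta$,
with $E=Y_1$ and $r=s_2$, and call the result $Y$. Then
$Y\hookrightarrow X\cap C_b(\R;H^{s_1,s_2})$ and
$\|U\phi\|_Y\sim\|\phi\|_{H^{s_1,s_2}}$. Estimate \eqref{eq:tame} holds at
both stages, so $\widetilde\Gamma$ is bounded on $Y$.

\begin{proof}[Proof of Theorem~\ref{th:wp}]
If $u_0$ is small in $H^{s_1,s_2}$, the contraction principle gives a
solution $u\in Y$ of $u=Uu_0-\widetilde\Gamma(u,u)$ which is analytic in
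$u_0$. Since $\Pi_nu\to u$ in $X$, Theorem~\ref{th:bil}(i) shows that $u$
solves \eqref{eq:kp} on $[-1,1]$.

For general data and $\la\leq1$, the rescaled data have norm
\[
 \la^\mu\big\|\jbr{\la\xi}^{s_1}\jbr{\la^{1+\frac\al2}\eta}^{s_2}
 \widehat{u_0}\big\|_{L^2}\leq\la^{\mu+\min(s_1,0)}\|u_0\|_{H^{s_1,s_2}}.
\]
If $s_1>-\mu$, this tends to zero with $\la$, uniformly on balls. If
$s_1=-\mu$, the left side tends to zero for each $u_0$ by dominated
convergence. So a suitable dyadic $\la$ makes all data in a set $B$ as in
the theorem small. We take $T=\la^{\al+1}$ and let $X_T$ consist of those $u$
for which $u_\la$ is the restriction to $[-1,1]$ of an element of $Y$, with
the quotient norm.

It remains to prove uniqueness. Let $u,v\in X$ solve the equation near
$t_0$, with $u(t_0)=v(t_0)$. We may take $t_0=0$. By Lemma~\ref{le:scal} we
may rescale so that $u$ and $v$ are small in $X$ and solve the equation on
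$[-1,1]$. By Theorem~\ref{th:bil}(i) and continuity, the restriction of
$\widetilde\Gamma$ to $[-1,1]$ depends only on the restrictions of its
arguments. In the quotient norm we therefore have
\[
 \|u-v\|\leq C(\|u\|_X+\|v\|_X)\|u-v\|\leq\tfrac12\|u-v\| .
\]
Thus the set of times at which two solutions agree is open as well as
closed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:gl}]
Real data give real solutions, by uniqueness. By \eqref{eq:tame}, the Picard
iterates converge in $E^r$ whenever $Uu_0$ belongs to $E^r$ and is small in
$E$. After scaling, this bounds the existence time in $H^{s_1,0}$ from below
in terms of $\|u_0\|_{L^2}$, and the existence time in $H^{s_1,s_2}$ in terms
of $\|u_0\|_{H^{s_1,0}}$. Hence all regularity persists as long as the
$L^2$-norm stays bounded. This norm is conserved for smooth real data, and
by continuous dependence for all real data in $L^2$.
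\end{proof}

\section{Proof of Theorem~\ref{th:ip} and Proposition~\ref{pr:end}}

Let $\cP=\partial_t-|D_x|^\al\partial_x+\partial_x^{-1}\partial_y^2$. We
compare the smooth real solutions $u$ given by Theorem~\ref{th:gl} with
smooth real approximate solutions $w$. If $e=\cP w+(w^2)_x$, then
\[
 \frac12\frac d{dt}\|u-w\|_{L^2}^2=-\int w_x(u-w)^2\,dx\,dy
 -\int e\,(u-w)\,dx\,dy .
\]
Hence, on any interval $[0,T]$,
\begin{equation}\label{eq:stab}
 \|u-w\|_{L^\infty L^2}\leq\exp\big(\|w_x\|_{L^1L^\infty}\big)
 \big(\|u(0)-w(0)\|_{L^2}+\|e\|_{L^1L^2}\big).
\end{equation}

Let $k\geq0$ and $p(t)=1+kt$. The substitution $u=v(t,x+\frac{ky^2}{4p})$
formally turns \eqref{eq:kp} into
\begin{equation}\label{eq:cyl}
 v_t+\frac k{2p}v-|D_x|^\al v_x+(v^2)_x=0,\qquad t\geq0,\ x\in\R .
\end{equation}
For $\al=2$ this is the classical relation between KP and the cylindrical
KdV equation \cite{Jo}. We write $K(v)=\||D_x|^{\frac\al2}v\|_{L^2(\R)}^2$.

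\begin{lemma}\label{le:1d}
Let $\frac43<\al\leq\frac83$. For real data in $H^\infty(\R)$, equation
\eqref{eq:cyl} has a solution $v\in C([0,\infty);H^\infty)$, and
$p\|v\|_{L^2}^2$ is constant. If $k=0$, then $v$ is bounded in
$H^{\frac\al2}$.
\end{lemma}
\begin{proof}
The function $w=p^{\frac12}v$ solves $w_t-|D_x|^\al w_x+\gamma(w^2)_x=0$ with
$\gamma=p^{-\frac12}$. The classical energy method gives a smooth solution
for as long as $\|w\|_{H^2}$ stays bounded, and $\|w\|_{L^2}$ is constant.
We have
\[
 \frac d{dt}\Big(\frac12K(w)-\frac\gamma3\int w^3\Big)
 =-\frac{\gamma'}3\int w^3,\qquad\Big|\int w^3\Big|\ls1+K(w)^{\frac12}.
\]
So $K(w)$, and with it $\|\hat w\|_{L^1}$, is bounded on bounded intervals,
and uniformly if $k=0$.

To control $H^2$ we use a normal form correction. Let
\[
 B=\int_{\xi_1+\xi_2+\xi_3=0}m\prod_j\hat w(\xi_j),\qquad
 m=\frac{\sum_j\xi_j^5}{\sum_j\xi_j|\xi_j|^\al}.
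\]
By \eqref{eq:res2}, $|m|\ls|\xi_{\max}|^{4-\al}$. Hence
$|B|\ls\|\hat w\|_{L^1}\|w\|_{H^{2-\al/2}}^2$, which is of lower order than
$\|w_{xx}\|_{L^2}^2$. For a suitable constant $c$, the derivative of
$\|w_{xx}\|_{L^2}^2+c\gamma B$ consists only of $c\gamma'B$ and a quartic
term with symbol $O(|\xi_{\max}|^{5-\al})$. The two largest of the four
frequencies are comparable and $5-\al\leq4$, so this term is
$O(\|\hat w\|_{L^1}^2\|w\|_{H^2}^2)$. Gronwall's lemma completes the proof.
\end{proof}

We shall show that the ratio
\begin{equation}\label{eq:ratio}
 p(T)^{\frac12}\|v(T)\|_{\dot H^s}\big/\|v(0)\|_{\dot H^s}
\end{equation}
is unbounded as $k\geq0$, $T>0$ and the real datum
$v(0)\in H^\infty\cap\dot H^s$ vary.

\begin{lemma}\label{le:low}
If $\frac43<\al\leq\frac83$ and $s<-\frac12$, then \eqref{eq:ratio} is
unbounded.
\end{lemma}
\begin{proof}
Take $k=0$ and a nonzero real datum with
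$\hat v(0)\in C_0^\infty(\R\setminus\{0\})$. We have
$(v^2)_t=2v|D_x|^\al v_x-\frac43(v^3)_x$. If $\xi=\xi_1+\xi_2$ and
$|\xi|\leq1$, then
\[
 \big|\xi_1|\xi_1|^\al+\xi_2|\xi_2|^\al\big|
 \ls|\xi|\jbr{\xi_1}^{\frac\al2}\jbr{\xi_2}^{\frac\al2}.
\]
So $|\partial_t\widehat{v^2}(t,\xi)|\ls|\xi|$ by Lemma~\ref{le:1d}, and
$\widehat{v^2}(t,\xi)=\|v(0)\|_{L^2}^2+O((1+t)|\xi|)$. Duhamel's formula now
gives $|\hat v(T,\xi)|\gs T|\xi|$ for $|\xi|\leq c/T$ and large $T$. Hence
$\|v(T)\|_{\dot H^s}^2\gs T^{-2s-1}\to\infty$.
\end{proof}

For larger $s$ we follow a solitary wave which broadens slowly under the
damping in \eqref{eq:cyl}. Related adiabatic results for KdV type equations
are in \cite{Ho,Mu}, and the functional $J$ below is of the kind used in
\cite{MM}.

\begin{lemma}\label{le:sol}
If $\frac43<\al<2$ and $-\frac12\leq s<0$, then \eqref{eq:ratio} is
unbounded.
\end{lemma}
\begin{proof}
In this proof $(\cdot,\cdot)$ is the inner product of $L^2(\R)$ and
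$\|\cdot\|$ is the norm of $H^{\frac\al2}(\R)$.

\emph{Step 1: the ground state.} We use the following results of Frank and
Lenzmann \cite[Proposition~1.1, Theorem~2.1]{FL}. The equation
$|D_x|^\al W+W=W^2$ has a positive even solution $W\in H^\infty$ which
optimises the corresponding Gagliardo-Nirenberg inequality and satisfies
$|W|+|xW'|\ls\jbr x^{-1-\al}$. The kernel of $\cL=|D_x|^\al+1-2W$ is spanned
by $W'$.

The second variation at the optimiser shows that $\cL\geq0$ on
$\{W^2\}^\perp$, so $\cL$ has at most one negative direction. Let
$S=\frac12+x\partial_x$, which is skew-adjoint, and let $Z=\al W+xW'$.
The equation and its scaling give
\[
 \cL Z=-W,\qquad(Z,W)=(\al-\tfrac12)(W,W)>0,\qquad
 \cL SW=(\al-\tfrac12)W^2-\al W .
\]
In particular $SW\in H^\al$. Since $(\cL Z,Z)<0$, the form of $\cL$ is
nonnegative on the $\cL$-orthogonal complement $\{W\}^\perp$ of $Z$, and it
vanishes there only on $\ker\cL$. The essential spectrum is $[1,\infty)$.
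So, as in \cite{We},
\begin{equation}\label{eq:coer}
 (\cL f,f)\gs\|f\|^2\qquad\text{if }(f,W)=(f,W')=0 .
\end{equation}

\emph{Step 2: decomposition of the solution.} Let $A$ be large. We choose
$\nu>0$ and $0<k\leq1/A$ below. Let $v(0)$ be the part of $W$ with
$|\xi|\geq\nu$, normalised to have the same $L^2$-norm as $W$. As $\hat W$
is bounded,
\[
 \|v(0)-W\|^2\ls\nu,\qquad\|v(0)\|_{\dot H^s}^2\ls\log(1/\nu).
\]
Put
\[
 \la=p^{-\frac1{2\al-1}},\qquad h=-\frac{\la'}\la,\qquad
 \tilde h=h\la^{-\al-1}=\frac{k\la^{\al-2}}{2\al-1},
\]
and define $T$ by $\la(T)=1/A$. On $[0,T]$ we have $\tilde h\leq kA$ and
$\tilde h'=(2-\al)h\tilde h$, and $\int_0^Th\,dt=\log A$.

By the implicit function theorem we can write
\[
 v(t,x)=\la^\al(W+f)\big(t,\la(x-z(t))\big),\qquad(f,W')=0,
\]
with $z\in C^1$ and $z(0)=0$, as long as $\|f\|$ stays below a small
constant $c_0=c_0(\al)$. We work on such an interval. The choice of $\la$
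gives $\|W+f\|_{L^2}=\|W\|_{L^2}$, that is, $(f,W)=-\frac12(f,f)$. With
$E(g)=\frac12K(g)-\frac13\int g^3$ it follows from \eqref{eq:coer} that
\[
 \cE:=E(W+f)-E(W)=\tfrac12(\cL f,f)-\tfrac13\int f^3\sim\|f\|^2 .
\]
We have $E(W+f)=\la^{1-3\al}E(v)$ and
$\frac d{dt}E(v)=-(\al-\frac12)h\,(K(v)-\int v^3)$. Therefore
\begin{equation}\label{eq:E}
 \cE'=h\Big(\frac\al2K(W+f)-\frac16\int(W+f)^3\Big)
 =h\,(f,\cL SW)+O(h\cE).
\end{equation}
The term of order zero in $f$ vanishes, because it equals
$h(E'(W),SW)=-h(W,SW)$.

\emph{Step 3: removal of the linear term.} With $q=\la^{-\al}z'-1$, equation
\eqref{eq:cyl} becomes
\begin{equation}\label{eq:ft}
 \la^{-\al-1}f_t=\tilde hS(W+f)+q(W+f)_x+(\cL f-f^2)_x .
\end{equation}
Pairing with $W'$ gives $|q|\ls\|f\|+\tilde h$; note that $SW'\in L^2$.
Derivatives of Schwartz functions are dense in $H^\al$. So we can choose a
real Schwartz function $\Psi$ with $\|\Psi'-SW\|_{H^\al}^2\leq\nu$. Let
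$J=(f,\Psi)$. Since $(W,SW)=0$, we have
$|(W+f,\Psi')|\ls\nu^{\frac12}+\|f\|$. Pairing \eqref{eq:ft} with $\Psi$
thus gives
\[
 \la^{-\al-1}J'=-(f,\cL SW)+O(\cE+\nu)+O_\Psi(\tilde h).
\]
The first error term involves only $\Psi'$, so its constant depends only on
$\al$. Combining this with \eqref{eq:E}, we find
\[
 |(\cE+\tilde hJ)'|\leq Ch\,(\cE+\nu+C_\Psi kA).
\]
By Gronwall's lemma,
\[
 \cE\leq C_1A^{C_1}(\nu+C_\Psi kA),\qquad C_1=C_1(\al).
\]
Choose $\nu=A^{-C_1-1}$, then $\Psi$, and then $k$ so small that
$C_\Psi kA\leq\nu$. This gives $\|f\|^2\ls1/A$, so the decomposition
persists on all of $[0,T]$. Finally,
\[
 p(T)^{\frac12}\|v(T)\|_{\dot H^s}=A^{-s}\|W+f(T)\|_{\dot H^s}\gs A^{|s|},
\]
whereas $\|v(0)\|_{\dot H^s}^2\ls\log A$.
\end{proof}

We now lift these solutions to the plane and rescale them. This use of
supercritical scaling follows \cite{CCT}.

\begin{proof}[Proof of Theorem~\ref{th:ip} for $\al\leq\frac83$ and $s<-\mu$]
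Given $A$, Lemmas~\ref{le:low} and \ref{le:sol} provide $k$, $T$ and $v$ for
which \eqref{eq:ratio} exceeds $A^2$. This remains true if $v(T)$ is
replaced by $\Pi v(T)$, where $\Pi$ projects onto a suitable compact subset
of $\{\xi\neq0\}$.

Let $v_1=(1-\Pi_\nu)v$. Choose $\chi\in C_0^\infty((-1,2))$ with
$0\leq\chi\leq1$ and $\chi=1$ on $[0,1]$, and put
\[
 w(t,x,y)=v_1\Big(t,x+\frac{ky^2}{4p}\Big)\chi\Big(\frac y{Rp}\Big).
\]
In $\cP w$ the terms with $\chi'$ cancel, and so do those with a factor
$y^2$. What remains is
\[
 \cP w+(w^2)_x=(v_1^2)_x\,\chi^2-(1-\Pi_\nu)(v^2)_x\,\chi
 +(Rp)^{-2}\partial_x^{-1}v_1\,\chi'',
\]
with the same arguments as in $w$. Take $\nu$ small, then
$\|\chi^2-\chi\|_{L^2}$ small, and then $R$ large. The $L^1L^2$-norm of this
error on $[0,T]$ is then an arbitrarily small multiple of $R^{\frac12}$.
Moreover $\|w_x\|_{L^\infty}\ls\|v\|_{L^\infty H^2}$, independently of
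$\nu$, $\chi$ and $R$. Let $u$ be the solution with $u(0)=w(0)$. By
\eqref{eq:stab}, for all large $R$,
\[
 \|u(0)\|_{\dot H^{s,0}}\leq2R^{\frac12}\|v(0)\|_{\dot H^s},\qquad
 \|\Pi u(T)\|_{\dot H^{s,0}}\geq\tfrac12A^2R^{\frac12}\|v(0)\|_{\dot H^s}.
\]
Define $\la$ by $\la^{s+\mu}R^{\frac12}\|v(0)\|_{\dot H^s}=1/A$. Since
$s+\mu<0$, we have $\la\to\infty$ as $R\to\infty$. For large $R$ the scaling
\eqref{eq:scal} moves the frequencies of $\Pi u(T)$ into $|\xi|\geq1$. Hence
\[
 \|u_\la(0)\|_{H^{s,0}}\leq2/A,\qquad
 \|u_\la(\la^{-\al-1}T)\|_{H^{s,0}}\geq A/2,
\]
and $\la^{-\al-1}T$ is as small as we wish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ip} in the remaining cases]
Fix a real function $g$ with $\hat g\in C_0^\infty(\R^2)$ and
$\widehat{g^2}\neq0$ on $\{|\zeta|\leq2\}$. Let $0<\rho\leq1$, let $T$ be
large, and let $\ell$ be large in terms of $T$. Put
\[
 G=g\Big(\frac{x+(\al+1)t}\ell,\frac y\ell\Big),\quad
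 w_1=\frac\rho\ell G\cos(x+t),\quad
 w=w_1+\frac{\rho^2}{\ell^2}\frac{G^2\cos2(x+t)}{2^{\al+1}-2}.
\]
Taylor expansion of $\omega$ at $(\pm1,0)$ gives
$\|\cP w_1(t)\|_{L^2}\ls\rho\ell^{-2}$. Up to errors of the same size,
$\cP(w-w_1)$ and $-(w^2)_x$ both equal $\rho^2\ell^{-2}G^2\sin2(x+t)$. Also
$\|w_x\|_{L^\infty}\ls1/\ell$. By \eqref{eq:stab}, the solution with
$u(0)=w_1(0)$ satisfies
\[
 \|u(t)-w_1(t)\|_{L^2}\leq C_T\rho/\ell,\qquad
 \|u(t)^2-w_1(t)^2\|_{L^1}\leq C_T\rho^2/\ell
\]
for $0\leq t\leq T\ell$.

Let $\Sigma=\{1/T\leq\xi\leq1,\ |\eta|\leq\xi\}$ and
$\Phi=(\al+1)\xi+\eta^2/\xi$. For $\zeta\in\Sigma$ we have
$\hat u(0,\zeta/\ell)=0$ and
$\widehat{w_1^2}(t,\zeta/\ell)
=\frac12\rho^2\widehat{g^2}(\zeta)e^{i(\al+1)t\xi/\ell}$. So Duhamel's
formula gives
\[
 |\hat u(T\ell,\zeta/\ell)|=\frac{\rho^2}2|\widehat{g^2}(\zeta)|\,
 \frac\xi\Phi\,|e^{iT\Phi}-1|+O_T(\rho^2/\ell).
\]
On $\Sigma$ we have $\xi/\Phi\sim1$. Substituting $\eta=q\xi$ and
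integrating first in $\xi$, we obtain
\begin{equation}\label{eq:log}
 \int_\Sigma\xi^{-2}|\hat u(T\ell,\zeta/\ell)|^2\,d\zeta\gs\rho^4\log T
 \qquad\text{for }\ell\geq\ell_0(T),
\end{equation}
uniformly in $\rho$. For $\la\geq1$ we also have
$\|u_\la(0)\|_{H^{s,0}}\ls\la^{s+\mu}\rho$.

Let $\al>\frac83$ and $s<-\frac38\al$, so that $\mu>1$. Fix $T$, and take
$\la=\ell$ and $\rho^2=\ell^{1-\mu}\log\ell$. As $\ell\to\infty$,
\[
 \|u_\la(0)\|_{H^{s,0}}\ls\ell^{s+\frac38\al}(\log\ell)^{\frac12}\to0,\qquad
 \|u_\la(T\ell^{-\al})\|_{H^{s,0}}\gs\ell^{\mu-1}\rho^2=\log\ell .
\]

Let $\al=\frac83$ and $s=-1$. The left side of \eqref{eq:log} is the squared
$\dot H^{-1,0}$-norm of the part of $u(T\ell)$ with frequencies in
$\Sigma/\ell$, and this norm is scale invariant. Take $\rho=1/n$,
$\log T=n^6$, $\ell=\ell_0(T)$ and $\la\geq nT\ell$. Then
$\|u_\la(0)\|_{H^{-1,0}}\ls1/n$, while the norm at the time
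$\la^{-\al-1}T\ell\leq1/n$ is $\gs n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:end}]
For large $N$ let $\hat\psi$ be the indicator function of
$[N,N+3]\times[-2,2]$. Let $\hat\phi(\zeta_1)=1/\xi_1$ on the set
\[
 N^{-\frac34\al}\leq\xi_1\leq N^{-\frac\al2},\qquad
 |\eta_1|\leq N^{\frac\al2}\xi_1,
\]
and let $\hat\phi=0$ elsewhere. In $H^{s_1,s_2}$ we have
$\|\psi\|\sim N^{s_1}$ and $\|\phi\|\sim N^{\frac\al4}(\log N)^{\frac12}$.
For $\zeta\in[N+1,N+2]\times[-1,1]$, \eqref{eq:res} and \eqref{eq:res2} show
that $\Omega$ is positive and $\Omega\sim\xi_1N^\al\geq N^{\frac\al4}$. The
mean over $t\in[0,T]$ of
$e^{-it\omega(\zeta)}\widehat{\Gamma(U\phi,U\psi)}(t,\zeta)$ is therefore
\[
 \frac\xi{4\pi^2}\int\frac{1+o(1)}\Omega\,\hat\phi(\zeta_1)\,d\zeta_1,
\]
which has modulus $\sim N^{1-\frac\al2}\log N$. Hence the norm of the
bilinear map is $\gs N^{1-\frac34\al}(\log N)^{\frac12}$, and this tends to
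infinity.
\end{proof}

\end{document}
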